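\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
\LARGE\bf Gauge Couplings and the Number of Families\\
in Simple Unified Groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
If a simple gauge group fixes the ratios of the three Standard Model couplings, these ratios force the number of chiral families to be a multiple of a divisor of $12$. We compute this divisor and prove that it is optimal for every rational choice of the ratios. For squared couplings proportional to the group dimensions $1:3:8$ it equals four, so no simple group gives this relation with three families.
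\end{abstract}

\section{\normalsize Introduction}
Engeldinger [E] proposed that the classical couplings satisfy $g_1^2:g_2^2:g_3^2=1:3:8$, and remarked that this needs no unified group. We ask whether a simple group could produce such a relation, and we treat all positive rational ratios $g_1^2:g_2^2:g_3^2$ at once. Put
\begin{equation}
\frac{g_3^2}{g_2^2}=\frac ab\quad\mbox{in lowest terms},\qquad
\nu=\gcd(a,12)\,\gcd(b,2)^2 .
\end{equation}
We prove that anomaly-free simple models with exactly the given ratios and no chiral exotics exist, and that the greatest common divisor of their family numbers is $\nu$. The consequences are:
\begin{itemize}
\item With three families, $a$ and $b$ are both odd, whatever the rank of the group and the size of the representations.
\item The relation $1:3:8$ requires a multiple of four families. With three families a simple group is impossible, but two simple factors suffice.
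\item Exact coupling ratios impose no other divisibility condition on the number of families. In particular $g_1$ imposes none.
\end{itemize}

The closest earlier work is that of Fonseca [Fo], whose scans found only the $\SU(5)$ ratios, and of Agrawal, Nee and Reig [ANR]. The latter found three-family models with other ratios, classified those with at most two-index fermions, and restricted the possible ratios for $\SU(N)$ with $N\le37$. All of their models have $\alpha_s/\alpha=2/3$ or $8/3$. To our knowledge, neither the divisibility law nor its converse has appeared before. Everything below concerns tree-level couplings.

\section{\normalsize Divisibility Theorem}
Let $F$ be one family of left-handed quarks and leptons. A {\em simple model with $n_g\ge1$ families} consists of a simply connected compact simple group $G$, an embedding of the Standard Model algebra, and an anomaly-free representation $\cR$ whose restriction obeys
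\begin{equation}\label{chir}
\cR-\bar\cR=n_g(F-\bar F).
\end{equation}
As in [Fo], self-conjugate multiplets do not count as chiral. The couplings are $g_i^2=g^2/k_i$ [GQW]. For $G=\SU(N)$ with defining representation $V$, the levels $k_2,k_3$ are the integer Dynkin indices of $V$, and $k_1=2\,\tr_VY^2$.

We identify a representation with its character $\tr\,e^X$ and expand in $X$. In terms of the weights $x_i$ of the $\rep5$ of $\SU(5)$,
\begin{equation}\label{euler}
F-\bar F=\pm\prod_{i=1}^52\sinh\frac{x_i}2
=\pm x_1\cdots x_5\Big(1+\frac1{24}\sum x_i^2+\dots\Big).
\end{equation}
So $G$ has a quintic invariant, and is $\SU(N)$, $\mathrm{Spin}(10)$ or $E_6$. For the last two, the only invariant of degree $7$ is the product of the quadratic and the quintic one. Then (\ref{euler}) gives $k_1:k_2:k_3=\frac53:1:1$ and $\nu=1$.

Now let $G=\SU(N)$, and let $c_i$ be the elementary symmetric functions of the weights $w$ of $V$. The representation ring is a polynomial ring in the elementary symmetric functions of degrees $2,\dots,N$ of the $e^w-1$. Their leading terms $c_2,\dots,c_N$ are algebraically independent. Hence the leading term of any virtual character is an integer polynomial in the $c_i$, a standard fact of $K$-theory. Anomaly cancellation removes the cubic term of $\cR-\bar\cR$, so its quintic term is
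\begin{equation}\label{quint}
\mu\,\frac{\tr_VX^2}2\,\frac{\tr_VX^3}3+\gamma\,\frac{\tr_VX^5}5
=\gamma c_5-(\mu+\gamma)c_2c_3,\qquad \mu,\gamma\in\mathbb Z .
\end{equation}

Restrict to $\SU(3)\times\SU(2)$, and put $u=\frac12\tr_{\rep3}X^2$, $v=\frac13\tr_{\rep3}X^3$, $t=\frac12\tr_{\rep2}X^2$. Then
\[
\rep3-\bar{\rep3}=v\Big(1+\frac u{12}+\dots\Big),\qquad
F-\bar F=(\rep3-\bar{\rep3})(\rep2-2)=vt+\dots
\]
Every character is $\rep3\,f$ plus a self-conjugate one, with $f$ self-conjugate. For $V$ write $f=d+xu+zt+\dots$, with integers $d,x,z$. From $V-\bar V=(\rep3-\bar{\rep3})f$ we get
\[
\tfrac13\tr_VX^3=dv,\qquad \tfrac15\tr_VX^5=v\,[(d+12x)u+12zt].
\]
Since $\frac12\tr_VX^2=k_3u+k_2t$, the coefficients of $vt$ and $vu$ in (\ref{chir}) read
\begin{equation}\label{two}
\mu dk_2+12\gamma z=n_g,\qquad \mu dk_3+\gamma(d+12x)=0 .
\end{equation}

Self-conjugate characters of $\SU(3)$ are polynomials in $\rep3+\bar{\rep3}$ and $\rep3\cdot\bar{\rep3}$, so their indices are even. Apply this to $V$, and to the coefficient of $\rep3$ in the restriction of $\cR$ to the standard $\SU(3)\subset\SU(N)$, whose index is $\mu+\gamma$. We obtain
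\begin{equation}\label{par}
k_3\equiv d,\qquad \mu\equiv\gamma\pmod 2 .
\end{equation}

The first equation of (\ref{two}) shows that $\gcd(k_2,12)$ divides $n_g$. Suppose that $k_3$ is even and $4\nmid n_g$. Then $d$ is even, so the same equation forces $\mu$ odd and $d\equiv2$ mod $4$. Thus $\gamma$ is odd, and the second equation fails modulo $4$. Since $a\mid k_2$ and $b\mid k_3$, we have proved:

\medskip
{\bf Divisibility Theorem}: {\em In every simple model, $\nu$ divides $n_g$.}

\section{\normalsize Standard Model couplings}
\subsection{\normalsize $g_3^2/g_2^2$}
The two predictions of [E], $\sin^2\vartheta_W=1/4$ and $\alpha_s/\alpha=32/3$, multiply to $g_3^2/g_2^2=8/3$. Hence $\nu=4$, and three families are excluded. The same holds for the value $5/2$, which Frampton obtained from $\SU(3)^{12}$ [Fr].

\subsection{\normalsize $\sin^2\vartheta_W$}
The value $1/4$ is excluded on its own if $n_g$ is odd and $V$ obeys the charge quantization of quarks and leptons, so that its weights lie in the lattice spanned by the $x_i$. In that case $\mu,\gamma,k_2,k_3$ are odd, and (\ref{quint}) gives $c_5\equiv x_1\cdots x_5$ mod $2$.

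Apply the Steenrod square, the ring map modulo $2$ that sends each weight $w$ to $w+w^2$. The degree $7$ part of the image of $c_5$ is $c_2c_5-5c_1c_6+14c_7\equiv c_2c_5$. Therefore $c_2(V)\equiv c_2(\rep5)$. On the cocharacter $(x_i)=(0,0,-1,1,0)$ this says that $l=(k_1+k_2)/4+k_3/3$ is an odd integer. So
\begin{equation}
\sin^2\vartheta_W=\frac{k_2}{k_1+k_2}=\frac{3k_2}{4(3l-k_3)}
\end{equation}
has, in lowest terms, a denominator divisible by $8$. The value $3/10$ in [ANR] shows that the condition on $V$ is needed.

\section{\normalsize Realization Theorem}
So far we have used only the quintic term of (\ref{chir}) for $\SU(N)$. The infinitely many higher terms could forbid some ratios, or force further divisors. They do neither.

\medskip
{\bf Realization Theorem}: {\em For all positive rational ratios $g_1^2:g_2^2:g_3^2$ and every prime $p$, there is an $\SU(N)$ model with exactly these ratios in which $n_g/\nu$ is prime to $p$. Hence the greatest common divisor of the possible family numbers is $\nu$.}

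\medskip
We first solve (\ref{chir}) with a quotient of characters in place of $V$. We then approximate it by a true representation, and cancel the error with additional fermions. Fix $p$, and scale the desired levels to $(k_1,a,b)$.

\subsection{\normalsize An auxiliary group}
Let $K=\SU(4)\times\SU(2)_L\times\SU(2)_R\times\SU(2)_0\times\mathrm{USp}(6)$. It has rank $9$, torus $T$, weight lattice $\Lambda$ and Weyl group $\cW$. Embed the Standard Model by
\begin{gather*}
\rep4\to(\rep3,\rep1)_{1/6}+(\rep1,\rep1)_{-1/2},\qquad
\rep2_L\to(\rep1,\rep2)_0,\qquad \rep2_R\to(\rep1,\rep1)_{\pm1/2},\\
\rep2_0\to(\rep1,\rep1)_{\pm y/2},\qquad
\rep6\to(\rep3,\rep1)_0+(\bar{\rep3},\rep1)_0,
\end{gather*}
with $y\in\Q$ to be chosen. Let $q_4,q_L,q_R,q_0,q_6$ be the quadratic terms of these five characters. A quadratic term $\sum\kappa_iq_i$ gives the levels
\begin{equation}\label{levels}
\big(\tfrac23\kappa_4+\kappa_R+y^2\kappa_0,\ \kappa_L,\ \kappa_4+2\kappa_6\big).
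\end{equation}
With $D=\rep2_L-\rep2_R$, the character $(\rep4-\bar{\rep4})D$ restricts to $F-\bar F$.

Let $S$ be the representation ring of $K$ with coefficients in $\Zp$, the rationals with denominator prime to $p$. It is a polynomial ring, and $S=S^+\oplus\rep4\,S^+$, where $S^+$ is the self-conjugate subring. Put $x^\flat=(x-\bar x)/(\rep4-\bar{\rep4})$. We use the exterior powers $\lambda^i$, the series $\lambda_s=\sum s^i\lambda^i$, and the Adams operations $\psi^jx(g)=x(g^j)$.

Let $A(V)$ be the $\Zp$-algebra generated by all $\lambda^iV$ and $\lambda^i\bar V$. Let $B(V)$ be the subalgebra generated by all $x+\bar x$ and $x\bar x$ with $x\in A(V)$. It suffices to find
\begin{itemize}
\item[$(*)$] an element $V\in S$ with nonnegative multiplicities, $V^\flat(1)\ne0$ and levels proportional to $(k_1,a,b)$, and an element $x\in A(V)$ with $x^\flat=n_*D$, where the integer $n_*$ contains the same power of $p$ as $\nu$.
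\end{itemize}
Indeed, some multiple $cV$ with $p\nmid c$ is a representation $K\to\SU(N)$, and $A(cV)=A(V)$ because $\lambda_s(cV)=\lambda_s(V)^c$. So a multiple of $x$ by an integer prime to $p$ comes from a virtual representation $\cR_+-\cR_-$ of $\SU(N)$. Then $\cR=\cR_++\bar\cR_-$, or its conjugate, obeys (\ref{chir}). It is anomaly-free, because its cubic trace vanishes on $K$ while that of $V$ does not.

\subsection{\normalsize Generic characters}
A {\em point} is a homomorphism from $S$ to an algebraically closed field $\Omega$, that is, an element $g\in T(\Omega)$ up to $\cW$. Call it {\em $n$-small} if its order is at most $n$ in characteristic $p$, or finite in characteristic $0$. A {\em cluster} of length $\ell$ is an $\ell$-dimensional quotient algebra of $S\otimes\Omega$.

Let $\cS$ be $S$ or $S^+$. Given $\ell$ and $n$, call $V\in S$ {\em generic} if, respectively,
\begin{itemize}
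\item[(i)] the $\psi^jV$, $j\ge1$, span every cluster of length $\le\ell$ that has no $n$-small point;
\item[(ii)] whenever all $\psi^jV$ are scalars on a cluster of length $\le\ell$ whose points are not all $n$-small, so are all elements of $S^+$.
\end{itemize}
For an ideal $I\subset\cS$, let $I_r$ be the $\Zp$-span of the products of fixed generators of $I$ with monomials of degree $\le r$ in the generators of $\cS$.

\medskip
{\bf Lemma 1}: {\em There is a number $n(\ell)$ with the following property. Let $n\ge n(\ell)$, let all zeros of $I$ be $n$-small, and let $V_0\in S$. For large $r$, more than half of the classes of $V_0+I_r$ modulo $pI_r$ are generic in characteristic $p$. For $r$ above a bound independent of $V_0$, a nonempty Zariski open subset of $V_0+I_r\otimes\Q$ is generic in characteristic $0$.}

\medskip
{\em Proof.} We count failures, in the spirit of Poonen's sieve [P]. A failure gives a functional $\xi$ on a cluster, with $\xi(\psi^jV)=0$ for all $j$, such that a point $g$ of maximal order in the cluster is not small and lies in the support of $\xi|_\cS$. In case (i), shrink the cluster to the support of $\xi$. In case (ii), take $\xi(1)=0$ and $\xi$ nonzero on the local factor at $g$ of the image of $S^+$.

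We first bound the number of conditions that $\xi$ imposes. Write $\cS=\Zp[\Lambda]^\Gamma$, with $\Gamma=\cW$ or $\cW\times\{\pm1\}$. Let $g$ have order greater than $L\ge n$, and consider the primes $j\le L$. Discard $p$, the orders of the elements $g/\sigma g'$ with $\sigma\in\Gamma$ and $g'$ in the cluster, and those $j$ for which $g^j$ is small. This removes $O(\log L)$ primes, since in the last case $j$ divides the order of $g$, which is then at most $L^2$.

For the remaining $j$, the point $g^j$ has the same stabilizer as $g$, and no other $\Gamma$-orbit of the cluster maps to its orbit. The $j$th power map is \'etale, so $\psi^j$ identifies the completed local rings of $\cS\otimes\Omega$ at $g^j$ and $g$. Hence $g^j$ lies in the support of $\xi\psi^j|_\cS$.

The $g^j$ are distinct, and each support has at most $\ell$ orbits. We can therefore choose $cL/\log L$ of these functionals in succession, with $c=c(\ell)>0$, each having a new support point that is not a zero of $I$. They are independent on $I$. They factor through an algebra of dimension $\le\ell L$, so they are independent on $I_r$ for $r\ge\ell L$.

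We next count the possible systems of conditions. The ring $\Zp[\Lambda]$ is free over $S$ [S]. So $\xi$ extends to a quotient of $\Omega[\Lambda]$ of dimension $\le\ell'=\ell|\cW|$, and
\[
\xi(e^w)=\sum_{i\le\ell'}g_i^w\,P_i(w).
\]
Here the $g_i$ lie over the cluster, and the $P_i$ are $\Omega$-combinations of integer-valued polynomials of degree $<\ell'$. Let $C=C(\ell)$ be the number of coefficients of $P=(P_i)$. For $V=\sum m_we^w$, all $\xi(\psi^jV)$ vanish exactly when
\[
\sum_{(i,w):\ g_i^w=z}m_wP_i(jw)=0\qquad\mbox{for all $z$ and $j$}.
\]
This linear system depends on the $g_i$ only through their {\em pattern}, the set of coincidences among the $g_i^w$ for the weights $w$ occurring in $V_0$ and $I_r$.

In characteristic $0$, $g$ has infinite order, so the rank exceeds $C$ for large $r$. As $P$ varies over the systems of such rank, the solutions sweep out a set of positive codimension. There are finitely many patterns, which settles this case.

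In characteristic $p$, expand the coefficients of $P$ in an $\mathbb F_p$-basis of their span. Then $V$ solves the system of each of the at most $C$ components, and one of them has rank at least $cL/(C\log L)$. So each pattern accounts for a fraction at most $p^{\,C-cL/(C\log L)}$ of the classes.

If $g$ has order $L+1\le r/\ell$, there are $L^{O(1)}$ choices for the $g_i$. The sum of the fractions over $L\ge n$ is below $\frac14$ once $n\ge n(\ell)$. For all larger orders take $L=\lfloor r/\ell\rfloor$. A pattern is determined by the subgroup of $\Lambda^{\ell'}$ that its coincidences generate. This subgroup is generated by $O(\log r)$ vectors of length $O(r)$, since after full rank is reached each new generator at least halves the covolume. So there are $e^{O(\log^2r)}$ patterns, and their total fraction tends to zero. \done

\subsection{\normalsize A solution with denominators}
Put $\ell_0=2\binom{28}9$, fix $n_0\ge\max(p,3,n(\ell_0))$, and let $m=n_0!$. Let $Z_e\subset T$ consist of the elements of order $np^i$ with $n\le n_0$ and $i\le e$. Let $J_e\subset S$ be generated by the elements of $S^+$ vanishing on $Z_e$, and write $J=J_0$. In characteristic $p$, the zeros of each $J_e$ are the $n_0$-small points. Since $Z_e$ is closed under powers, the $\lambda^i$ preserve congruences modulo any power of $J_e$.

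Let $S_{\rm loc}$ be obtained from $S$ by inverting the elements that are units modulo $J$. The $\psi^j$ extend to it, with $\psi^px\equiv x^p$ mod $p$. By Wilkerson's criterion, that a torsion-free ring with commuting Frobenius lifts is a $\lambda$-ring [W], the $\lambda^i$ extend too.

Let $\epsilon=2$ if $p=2$ and $b$ is even, and $\epsilon=1$ otherwise. For an integer $\beta'$ define
\[
\beta=-\frac b2-\frac{m^5-m^3}{24}\beta',\qquad
\Phi(V)=\epsilon\big[\lambda^2V+(\beta+\tfrac12)\psi^2V+\beta'\psi^mV\big].
\]
Then $\beta+\epsilon/2\in\Zp$ and $\Phi(V)\in A(V)$. Put
\[
h_j=(\psi^j\rep4)^\flat=j^3\big(1+\tfrac1{12}(j^2-1)q_4+\dots\big),
\]
so that $h_2=\rep4+\bar{\rep4}$. For $V=\epsilon\rep4f+W$ with $f,W$ self-conjugate, $2\lambda^2V=V^2-\psi^2V$ gives
\begin{align}
\epsilon^{-2}\Phi(V)^\flat
&=\tfrac12f(V+\bar V)+\beta h_2\psi^2f+\beta'h_m\psi^mf\label{phi}\\
&=fW+h_2\big[\epsilon\lambda^2f+(\beta+\tfrac\epsilon2)\psi^2f\big]+\beta'h_m\psi^mf.\nonumber
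\end{align}
Let $f\in S^+$ be a unit modulo $J$, and let $\nu'$ be an integer. Solving for $W$ gives $\hat V\in S_{\rm loc}$ with
\begin{equation}\label{formal}
\hat V^\flat=\epsilon f,\qquad \Phi(\hat V)^\flat=\epsilon^2\nu'D .
\end{equation}
The case $f=1$, $\beta'=0$, $\epsilon=1$ is the identity behind the new models of [ANR]. The freedom in $f$ lets us reach every ratio.

If $f=1+\sum\varphi_iq_i+\dots$, then by (\ref{phi}) the quadratic term of $\hat V$ is
\begin{equation}
q=\nu'(q_L-q_R)+b\Big(q_4+12\sum\varphi_iq_i\Big).
\end{equation}
Choose $\varphi_L\in\{0,1\}$ so that $\nu'=a-12b\varphi_L$ contains the same power of $p$ as $\gcd(a,12b)=\gcd(a,12)$. Then $\kappa_L=a$, and $n_*=\epsilon^2\nu'$ is as required in $(*)$. Set $\varphi_4=-2\varphi_6$, so that $\kappa_4+2\kappa_6=b$. Since $\Zp$ is dense in $\mathbb R$, we can choose $\varphi_6,\varphi_R\in\Zp$ making $\kappa_4$ and $\kappa_R$ positive and small. Finally take $y=p^{-i}$ with $i$ large, and solve the first entry of (\ref{levels}) for a positive $\varphi_0\in\Zp$. Now $q$ is positive definite and has levels $(k_1,a,b)$.

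These $\varphi_i$ are attained by a linear combination $f$ of $1,h_2,\rep2_L,\rep2_R,\rep2_0,\rep6$. Let $\mathfrak i\subset S^+$ be the ideal of the identity. By the Chinese remainder theorem, adding an element of $\mathfrak i^2$ makes $f$ a unit modulo $J$.

We also arrange that
\begin{equation}\label{sep}
(\hat V+\overline{\hat V})(g)\ne2\hat V(1)\qquad\mbox{for all }g\in Z_0\setminus\{1\}.
\end{equation}
By (\ref{phi}), equality is a linear equation in $f(g)$ and $f(g^2)$. The coefficient of $f(g)$ is $-m^3\beta'-\theta\beta$, where $\theta$ is $8$ or $8-h_2(g)$. As a function of $\beta'$ this is not identically zero, so we can fix $\beta'$ with all these coefficients nonzero. Adding a general element of $p\,\mathfrak i^2$ to $f$ then gives (\ref{sep}).

\medskip
{\bf Lemma 2}: {\em If two points of $S_{\rm loc}$ agree on $B(\hat V)$ and one has finite order, so has the other.}

\medskip
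{\em Proof.} The algebra $B(\hat V)$ is stable under the $\psi^j$, so after taking a power we may assume that the points are $g$ and $1$. Each $x\in A(\hat V)$ satisfies $x^2-(x+\bar x)x+x\bar x=0$. Hence $g$, and then every power of $g$, agrees with $1$ on $A(\hat V)$.

If $g$ has infinite order, the Zariski closure of its powers contains a one-parameter subgroup, along which all $\lambda^i\hat V$ are constant. Pull $\hat V-\hat V(1)$ back by the corresponding integral cocharacter, and expand at the identity to get $v\in\Zp[[z]]$. Since $q$ is definite, $v\ne0$. But $\lambda_s(v)=1$ over $\Omega$, which is absurd in characteristic $0$. In characteristic $p$, write $v=p^iv'$ with $v'\not\equiv0$. Then $\lambda_s(v')^{p^i}\equiv1$, so $\lambda_s(v')\equiv1$ and $v'\equiv0$, again a contradiction. \done

\subsection{\normalsize Absorbing errors}
Let $\mathfrak m=(p,J)$, and let $\hat S$ be the $\mathfrak m$-adic completion of $S$. By Lemma 2, the ideal of $S_{\rm loc}$ generated by $B(\hat V)\cap\mathfrak m$ has only zeros of finite order, all in characteristic $p$. So it equals $(p,\eta)$ for a finite list $\eta$ of elements of $B(\hat V)\cap\mathfrak m$, and its quotient has finite dimension $\ell_1$ over $\mathbb F_p$. For large $M_1$, changing $f$ modulo $J^{M_1}$ changes neither this ideal, by Nakayama's lemma, nor $q$, nor (\ref{sep}).

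By Lemma 1, choose $H\in\rep4f+J^{M_1}$ satisfying (i), in both characteristics, for $(\ell_0,n_0)$ and also for $\ell_1$ and some $n$. Replace $f$ by $H^\flat$. From now on $H$ and $\hat V$ are fixed, and $\hat V-\epsilon H$ is self-conjugate.

Write $\hat B(V)$ for the closure of $B(V)$ in $\hat S$. The ring $\hat S$ is generated by $\ell_1$ elements of $S$ as a module over $\mathbb Z_p[[\eta]]$. So its fibres over $\hat B(\hat V)$ are clusters of length $\le\ell_1$. By Lemma 2, either all points of a fibre have finite order or none has. In the second case the $\psi^jH$ span the fibre. Therefore the annihilator of $\hat S/\sum_j\hat B(\hat V)\psi^jH$ generates an ideal of $\hat S$ whose zeros all have finite order. This ideal has finitely many minimal primes, so for some $e$ and $M\ge2$,
\begin{equation}\label{absorb}
J_e^M\hat S\subset\sum_j\hat B(\hat V)\,\psi^jH .
\end{equation}

Choose $M'>M$ with $J_e^{M'}\hat S\subset(p,\eta)J_e^M\hat S$. Then (\ref{absorb}) remains true with $\hat V$ replaced by any $V$ such that $B(V)$ and $B(\hat V)$ have the same image modulo $J_e^{M'}$. To see this, take finitely many generators of $J_e^M\hat S$ over $\mathbb Z_p[[\eta]]$, written as in (\ref{absorb}). Replace their coefficients, and the $\eta$, by congruent elements of $\hat B(V)$. The new elements still generate, by Nakayama's lemma.

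\subsection{\normalsize Positive multiplicities}
Let $I=J_e^{M'}\cap S^+$.

\medskip
{\bf Lemma 3}: {\em Any finite set of irreducible representations of $K$ occurs in some self-conjugate representation $Q$ that is congruent modulo $I$ to an element of $B(\hat V)$.}

\medskip
{\em Proof.} The finite-dimensional algebra $(S^+/I)\otimes\Q$ consists of truncated Taylor series at the points of $Z_e$. Every $g\ne1$ in $Z_e$ has a power in $Z_0\setminus\{1\}$. By (\ref{sep}), the image of $B(\hat V)\otimes\Q$ therefore contains the idempotent of the point $1$. There $\psi^j$ multiplies the terms of degree $i$ by $j^i$, so we can isolate $q$. Thus the image contains the element $P_t$ that equals $e^{tq}$ at $1$ and zero at the other points, for each rational $t$.

Consider $\sum_{w\in\Lambda}e^{-|w|^2/4t}e^w$, with the norm dual to $q$. By Poisson summation, after division by a constant times $t^{9/2}$, its Taylor coefficients on $Z_e$ differ from those of $P_t$ by exponentially small amounts as $t\to\infty$. By Weyl's denominator formula, the irreducible character of highest weight $\omega$ occurs in it with multiplicity
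\[
\sum_{\sigma\in\cW}\mathrm{sgn}(\sigma)\,e^{-|\omega+\rho-\sigma\rho|^2/4t}
=e^{-(|\omega+\rho|^2+|\rho|^2)/4t}\prod_{\alpha>0}2\sinh\frac{\langle\alpha,\omega+\rho\rangle}{4t}>0 .
\]
For fixed $\omega$ this falls only like a power of $t$. So the error can be absorbed in finitely many multiplicities without changing their signs.

For large $t$, it follows that $P_t$ is a convergent sum of all the characters $\chi+\bar\chi$ with positive coefficients. Hence it is interior to their cone. A large multiple of $P_t$, minus the prescribed characters and their conjugates, is then a nonnegative rational combination of finitely many $\chi+\bar\chi$. Clearing denominators gives $Q$. \done

By Lemma 1, choose $V_1\in\epsilon H+S^+$ with $V_1\equiv\hat V$ mod $I$, satisfying (ii) in characteristic $p$ for $(\ell_0,n_0)$. Take $r$ large enough for the characteristic $0$ statement. Let $Q\equiv P\in B(\hat V)$ contain all irreducibles occurring in $V_1$ or $I_r$, and put
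\[
V=V_1+\tau Q+v .
\]
Here $\tau$ is a high power of $p$, and $v\in pI_r$ has small coefficients and is chosen so that (ii) also holds in characteristic $0$. The multiplicities of $V$ are nonnegative, and $V^\flat(1)=\epsilon$. Since $V\equiv\hat V+\tau P$, its quadratic term is a multiple of $q$.

We have $B(\hat V+\tau P)\subset B(\hat V)$. Substituting $\hat V+\tau P$ for $\hat V$ in the expression for an element of $B(\hat V)$ gives a polynomial in $\tau$ with coefficients in $B(\hat V)\otimes\Q$. For a high power $\tau$, the element thus changes by a member of $pB(\hat V)$. Apply this to finitely many elements that span the image of $B(\hat V)$ modulo $I$. By Nakayama's lemma $B(V)$ has the same image, so (\ref{absorb}) holds for $V$.

\subsection{\normalsize The fermion representation}
We claim that (\ref{absorb}) holds without completion:
\begin{equation}\label{global}
J_e^M\subset\sum_jB(V)\,\psi^jH .
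\end{equation}
The weights of $V$ span $\Lambda\otimes\Q$, and the corresponding $e^{\pm w}$ are roots of the characteristic polynomials of $cV$ and $c\bar V$. So $S$ is finite over $A(V)$ and over $B(V)$, which are noetherian by the Artin--Tate lemma. We check (\ref{global}) at each maximal ideal of $B(V)$.

Suppose first that the fibre contains a point $g$ that is not $n_0$-small. By (ii), $S^+$ is scalar on every quotient of length $\le3$ of the fibre over $A(V)$ that retains $g$. Since $S=S^+\oplus\rep4S^+$, that fibre has length $\le2$ and no points but $g$ and $g^{-1}$. A point that agrees with $g$ on $B(V)$ agrees with $g$ or $g^{-1}$ on each element of $A(V)$. A group is not a union of two proper subgroups, so it agrees with one of them on all of $A(V)$. Hence the fibre over $B(V)$ also has no points but $g^{\pm1}$.

Locally at $g$, the ideal of the fibre over $A(V)$ contains $\mathfrak m_g^2$ and is generated by nine elements $x-x(g)$ with $x\in A(V)$. Their squares lie in the ideal of the fibre over $B(V)$, because $(x-x(g))(x-\bar x(g))$ does. That ideal therefore contains $\mathfrak m_g^{20}$. So the fibre has length $\le\ell_0$, and the $\psi^jH$ span it. Nakayama's lemma gives (\ref{global}) at this maximal ideal.

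The other fibres consist of $n_0$-small points. They have characteristic $p$, since a point of finite order in characteristic $0$ specializes modulo $p$ and so gives no maximal ideal. The completions of $S$ at these fibres make up $\hat S$, where (\ref{absorb}) applies. This proves (\ref{global}).

Finally choose $E\in B(V)$ with $E\equiv\tau P$ mod $I$, so that $V'=V-E\equiv\hat V$. By (\ref{phi}) and (\ref{formal}),
\[
\Phi(V')^\flat=\epsilon^2(\nu'D+\delta),\qquad \delta=f\,(V'-\hat V)\in I .
\]
By (\ref{global}), $\rep4\,\delta=\sum E_j\psi^jH$ with finitely many $E_j\in B(V)$. Since $V-\epsilon H$ is self-conjugate, the element
\[
x=\Phi(V')-\epsilon\sum E_j\psi^jV\in A(V)
\]
has $x^\flat=\epsilon^2\nu'D$. This is $(*)$, and the Realization Theorem is proved. \done

\subsection{\normalsize Note on three families}
The construction gives no useful bound on $N$ or $n_g$, and is not meant to give realistic spectra. It does not show that $n_g=\nu$ is attained. In particular, we do not claim that every quotient $a/b$ of odd integers occurs with three families.

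For the relation of [E], however, the three-family question has a complete answer. One simple factor is impossible, and two are enough. Take $\SU(20)\times\SU(20)$ with a symmetry exchanging the factors, so that there is a single coupling. Let the defining representations restrict to
\begin{align*}
V_{\rm I}&=(\rep3,\rep1)_{-1/3}+(\rep1,\rep2)_{1/2}+15\,(\rep1,\rep1)_0,\\
V_{\rm II}&=(\rep3,\rep1)_{7/6}+(\bar{\rep3},\rep1)_{-7/6}
+3\,(\rep1,\rep2)_{1/2}+3\,(\rep1,\rep2)_{-1/2}+(\rep1,\rep2)_0 .
\end{align*}
Give each factor the anomaly-free fermions $3(\lambda^2V+16\,\bar V)$. The first factor yields three families, as in $\SU(5)$. The second yields no chiral fermions, because $V_{\rm II}$ is self-conjugate. The levels add up to
\[
(\tfrac53,1,1)+(\tfrac{67}3,7,2)=(24,8,3),
\]
which is $g_1^2:g_2^2:g_3^2=1:3:8$.

\section*{\normalsize References}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lp{0.82\textwidth}}
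\mbox{[ANR]} & P.~Agrawal, M.~Nee, and M.~Reig, ``A New GUT'', arXiv:2611.24671\\
\mbox{[E]} & R.~A.~Engeldinger, ``Gauge Couplings and Group Dimensions in the Standard Model'', hep-th/0107144\\
\mbox{[Fo]} & R.~M.~Fonseca, Nucl. Phys. B {\bf 897}, 757 (2015), arXiv:1504.03695\\
\mbox{[Fr]} & P.~H.~Frampton, ``Conformality and Unification of Gauge Couplings'', hep-th/0209121\\
\mbox{[GQW]} & H.~Georgi, H.~Quinn, and S.~Weinberg, Phys. Rev. Lett. {\bf 33}, 451 (1974)\\
\mbox{[P]} & B.~Poonen, ``Bertini theorems over finite fields'', Ann. of Math. {\bf 160}, 1099 (2004)\\
\mbox{[S]} & R.~Steinberg, ``On a theorem of Pittie'', Topology {\bf 14}, 173 (1975)\\
\mbox{[W]} & C.~Wilkerson, ``Lambda-rings, binomial domains, and vector bundles over $CP(\infty)$'', Comm. Algebra {\bf 10}, 311 (1982)
\end{tabular}

\end{document}
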